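# Local non-integrability of Schrödinger kernels with superquadratic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the kernel $E(t,x,y)$ of the Schrödinger group on the line for potentials growing faster than $x^2$. Assuming bounds on three derivatives of the potential at infinity, we show that for every $t\neq0$ and every $y$ the distribution $E(t,\cdot,y)$ is not a measure on any interval. In particular, the kernel is nowhere locally integrable, which strengthens Yajima's theorem that it is nowhere $C^1$. For potentials behaving like $|x|^\beta$, $\beta>2$, its local Sobolev exponent equals $1/\beta-1/2$ at every $t\ne0$, and data with a jump evolve into fractals of upper box dimension $3/2-1/\beta$ in space and $7/4-1/(2\beta)$ in time.

## 1. Introduction

Let
$$H=-\frac{d^2}{dx^2}+Q(x)$$
be the self-adjoint operator in $L^2(\mathbb R)$, defined as a form sum, with a real potential satisfying
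$$\lim_{|x|\to\infty}Q(x)/x^2=+\infty. \tag{1.1}$$
In terms of the real normalized eigenfunctions $\psi_\lambda$, the kernel of $e^{-itH}$, or fundamental solution, is
$$E(t,x,y)=\sum_{\lambda\in\operatorname{spec}H}e^{-it\lambda}\psi_\lambda(x)\psi_\lambda(y).\tag{1.2}$$
The form domain contains $C_c^\infty(\mathbb R)$ and embeds in $W^{1,2}(\mathbb R)$. Hence $E(t,\cdot,y)$ is a well-defined distribution, namely $g\mapsto(e^{-itH}g)(y)$, and it depends continuously on $(t,y)$.

For smooth potentials with bounded derivatives of order two and higher, $E$ is a smooth function for small $t\ne0$ [7]. Yajima [14] proved that it is smooth for all $t\neq0$ in the subquadratic case, and that it is nowhere $C^1$ in $(t,x,y)$ for regular potentials growing at least like $|x|^{2+\varepsilon}$. For the Dirichlet problem on an interval, where (1.2) is a theta series, he showed that $E$ is nowhere locally integrable. As far as we know, it has remained open whether $E$ is a function at all for a superquadratic potential, even for the quartic oscillator.

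We show that it is not. *At every time $t\ne0$ and for every $y$, the distribution $E(t,\cdot,y)$ fails to be a measure on every interval*, see Theorem 2.2. No growth rate beyond (1.1) is needed, and $Q$ need not be even or convex. Admissible potentials include
$$x^2\log(2+x^2),\qquad |x|^\beta\ \ (\beta>2),\qquad \cosh x, \tag{1.3}$$
and all polynomials satisfying (1.1). Any real compactly supported integrable function may be added to them. Under a convexity condition on $Q^{1/2}$, we also determine the exact local regularity of the kernel (Theorem 2.3) and the counterpart of Berry's quantum fractals [2] for smooth traps (Theorem 2.4).

The singularities come from classical orbits whose period divides $t$. There are infinitely many of these, since the period tends to zero at high energy. Each contributes to $E(t,\cdot,y)$ a wave whose amplitude does not decay with the energy. To isolate one such wave, we apply the Poisson formula to (1.2), as is customary in semiclassical physics [3], and control the errors by the eigenfunction estimates of Mityagin, Siegl and Viola [11]. The idea of Helson's translation lemma [8] then excludes measures.

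Section 2 contains the hypotheses and the statements. In Section 3 we deduce the theorems from three propositions on high-energy asymptotics, whose proofs occupy Section 4. Earlier work is discussed further in Section 5.

### 1.1. Notation

The relation $a\lesssim b$ means $a\le Cb$ with $C$ independent of the asymptotic parameters, and $a\approx b$ means $a\lesssim b\lesssim a$. We set $\langle x\rangle=1+|x|$ and $\hat g(\eta)=\int g(x)e^{-i\eta x}dx$. Sums over $N$ run through powers of $2$, and intervals have positive length. The Sobolev and Besov spaces are denoted by $W^{s,p}$ and $B^s_{p,\infty}$.

## 2. Assumptions and results

The first assumption is in force throughout.

**Assumption I.** Let $Q\in L^1_{\rm loc}(\mathbb R)$ be real and satisfy (1.1). Suppose that, for large $x>0$, the functions $Q_\pm(x):=Q(\pm x)$ are of class $C^3$ and, with some $\nu_\pm\in[-1,0]$,
$$Q_\pm'(x)\approx x^{\nu_\pm}Q_\pm(x),\qquad |Q_\pm^{(j)}(x)|\lesssim x^{j\nu_\pm}Q_\pm(x),\quad j=2,3.\qquad\blacksquare$$

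The second one is used only for the quantitative results. It holds for all the examples in the Introduction except the first one in (1.3).

**Assumption II.** Suppose that $\displaystyle\liminf_{|x|\to\infty}\frac{Q(x)Q''(x)}{Q'(x)^2}>\frac12$. $\quad\blacksquare$

We fix $V_\pm\in C^3([0,\infty))$ such that $V_\pm(x)=x^2$ near $0$, $V_\pm'>0$ on $(0,\infty)$ and $V_\pm=Q_\pm$ for large $x$. The turning points $X_\pm$ and the actions $S_\pm$ are defined by
$$V_\pm(X_\pm(\xi))=\xi^2,\qquad S_\pm(\xi)=\int_0^{X_\pm(\xi)}(\xi^2-V_\pm(x))^{1/2}dx,\qquad \xi>0.$$
We put
$$\ell=X_++X_-,\qquad S=S_++S_-,\qquad T(\xi)=\frac{S'(\xi)}{\xi},\qquad K(\xi)=\frac{\xi}{\ell(\xi)}.$$
Thus $\ell$ is the length of the classically allowed region and $T$ is the classical period in the regularized well at energy $\xi^2$. The growth exponent $\beta\in[2,\infty]$ is given by
$$\frac2\beta=\liminf_{\xi\to\infty}\frac{\log\ell(\xi)}{\log\xi}.\tag{2.1}$$
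For a polynomial, $\beta$ is the degree.

**Proposition 2.1.** *Let $Q$ satisfy Assumption I.*

*i) We have $S_\pm\in C^3((0,\infty))$ and, for $\xi\ge1$,*
$$S_\pm'\approx X_\pm,\qquad |S_\pm^{(j)}|\lesssim\xi^{1-j}X_\pm\ \ (j=2,3),\qquad \ell(2\xi)\approx\ell(\xi).\tag{2.2}$$
*In particular, $T\approx1/K\to0$ as $\xi\to\infty$.*

*ii) If Assumption II holds too, there is $\delta>0$ such that $\xi T'/T\le-\delta$ for large $\xi$. Consequently $\beta>2$ and*
$$K(\xi)\lesssim(\xi/\xi')^\delta K(\xi'),\qquad 1\le\xi\le\xi'.\tag{2.3}$$

*Proof.* i) We omit the sign in $V$, $X$ and $\nu$. For large $x$, the function $w=2V/V'$ satisfies $w\approx x^{-\nu}\le x$ and $|w'|+|ww''|\lesssim1$. Since $\rho X'(\rho)=w(X(\rho))$ and $X(\rho)=\rho$ near $0$, we get
$$|\rho^jX^{(j)}(\rho)|\lesssim X(\rho),\qquad \rho>0,\quad j=1,2,3.$$
The case $j=1$ gives $X(2\rho)\approx X(\rho)$. Now (2.2) follows by differentiating the last expression in
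$$S_\pm(\xi)=\int_0^\xi(\xi^2-\rho^2)^{1/2}X'(\rho)\,d\rho=\xi\int_0^1\frac{X(\xi s)\,s}{(1-s^2)^{1/2}}\,ds.\tag{2.4}$$
Finally, $K\to\infty$ by (1.1).

ii) We have $\rho X''=X'(1-2VV''/V'^2)$, so $\rho\ell''+2\delta\ell'\le0$ for some $\delta>0$ and all large $\rho$. The middle expression in (2.4) gives
$$T(\xi)=\int_0^1\ell'(\xi s)(1-s^2)^{-1/2}ds.$$
Hence $\xi T'+2\delta T\le C/\xi=o(T)$. Integration yields (2.3), and thus $\beta>2$. $\square$

We can now state the main theorem. By a measure we mean a locally finite complex Borel measure.

**Theorem 2.2.** *Let $Q$ satisfy Assumption I. For every $t\neq0$, every $y\in\mathbb R$ and every open interval $J$, the restriction of $E(t,\cdot,y)$ to $J$ is not a measure. Moreover, $E$ is not a measure on any non-empty open subset of $\mathbb R^3$.*

Thus no bound $|(e^{-itH}g)(y)|\le C\|g\|_{L^\infty}$, $g\in C_c^\infty(J)$, can hold. In particular, local $L^1\to L^\infty$ estimates fail at every $t\neq0$. The next theorem says how singular the kernel is.

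**Theorem 2.3.** *Let $Q$ satisfy Assumptions I and II and let $s_*=1/\beta-1/2$.*

*i) For every $t\ne0$, $y\in\mathbb R$, $s\in\mathbb R$ and non-zero $g\in C_c^\infty(\mathbb R)$,*
$$gE(t,\cdot,y)\in W^{s,2}(\mathbb R)\iff\int_1^\infty\frac{\xi^{2s}}{\ell(\xi)}\,d\xi<\infty.$$
*If $Q(x)\approx|x|^\beta$ at infinity, this condition is $s<s_*$.*

*ii) For almost every $t$, the following holds for all such $y$, $g$ and all $p\in[1,4]$: the distribution $gE(t,\cdot,y)$ belongs to $B^s_{p,\infty}(\mathbb R)$ if $s<s_*$ and does not if $s>s_*$.*

### 2.1. Quantum fractals

Data with a jump are one derivative smoother than the Dirac mass, and their evolution is continuous but rough. The main examples in the next theorem are $F(z)=\operatorname{Re}z$, $F(z)=\operatorname{Im}z$ and $F(z)=|z|^2$, the last giving the probability density.

**Theorem 2.4.** *Let $Q$ satisfy Assumptions I and II with $\beta<\infty$. Let $f$ be a compactly supported function of bounded variation with at least one jump, and let $F\in C^1(\mathbb C;\mathbb R)$ have only isolated critical points. Then $\Psi(t,x)=(e^{-itH}f)(x)$ is continuous on $\{t\ne0\}$ and the following hold.*

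*i) For almost every $t$, the graph of $F(\Psi(t,\cdot))$ over every compact interval has upper box dimension $\frac32-\frac1\beta$.*

*ii) For almost every $x$, the graph of $F(\Psi(\cdot,x))$ over every compact interval in $\mathbb R\setminus\{0\}$ has upper box dimension $\frac74-\frac1{2\beta}$.*

For the quartic oscillator, $s_*=-1/4$ and the two dimensions are $5/4$ and $13/8$.

## 3. The proofs

We first record a version of the known relation between smoothness and dimension, cf. [6].

**Lemma 3.1.** *Let $1/4<\alpha<1$ and let $w$ be real and continuous on an open interval. Suppose that, for every compact subinterval $J$ and every $\varepsilon>0$,*
$$\|w(\cdot+h)-w\|_{L^4(J)}=O(h^{\alpha-\varepsilon}),\qquad \|w(\cdot+h)-w\|_{L^2(J)}\ne O(h^{\alpha+\varepsilon}),\qquad h\to0^+.$$
*Then the graph of $w$ over every compact subinterval has upper box dimension $2-\alpha$.*

*Proof.* Cut $J$ into intervals $J_k$ of length $h$, the last possibly shorter. The number of $h$-squares needed to cover the graph is comparable to $h^{-1}(1+\sum_k\operatorname{osc}_{J_k}w)$.

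For $1/4<s<\alpha$ we have $w\in W^{s,4}(J)$. Morrey's inequality bounds $\operatorname{osc}_{J_k}w$ by $Ch^{s-1/4}$ times the $W^{s,4}(J_k)$ seminorm of $w$. Hölder's inequality then gives $\sum_k\operatorname{osc}_{J_k}w\lesssim h^{s-1}$, which proves the upper bound.

For the lower bound, let $J'$ be a compact interval in the interior of $J$. From $\|\cdot\|_2^3\le\|\cdot\|_1\|\cdot\|_4^2$ we obtain, along a sequence $h\to0$,
$$h^{\alpha+5\varepsilon}\lesssim\|w(\cdot+h)-w\|_{L^1(J')}\le2h\sum_k\operatorname{osc}_{J_k}w.\qquad\square$$

### 3.1. Summary of high-energy asymptotics

The three propositions of this subsection are proved in Section 4.

**Proposition 3.2.** *Apart from finitely many, the eigenvalues of $H$ form an increasing sequence $\xi_n^2$, $n\ge n_0$, with $\xi_n>1$ and normalized eigenfunctions*
$$\psi_n(x)=A_n\big(\cos(\xi_nx-\theta_n^+)+r_n(x)\big).$$
*With $\theta_n^-:=\pi n-\theta_n^+$, we have*
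$$\theta_n^\pm=S_\pm(\xi_n)-\frac\pi4+O(\xi_n^{-1}),\qquad A_n^2=\frac{2}{S'(\xi_n)}\big(1+O(\ell(\xi_n)^{-3/5})\big).\tag{3.1}$$
*For $x$ in a bounded set and fixed $g\in C_c^\infty(\mathbb R)$,*
$$|r_n(x)|\lesssim\xi_n^{-1},\qquad|r_n'(x)|\lesssim1,\qquad|\widehat{gr_n}(\eta)|\lesssim\xi_n^{-1}\langle\xi_n-|\eta|\rangle^{-1}.\tag{3.2}$$

It follows from (3.1) and (2.2) that
$$S(\xi_n)=\pi\Big(n+\frac12\Big)+O(\xi_n^{-1}),\qquad \sum_{j\le\xi_n\le j+1}A_n^2\lesssim1,\qquad\xi_{n+1}^2-\xi_n^2\approx K(\xi_n)\to\infty.\tag{3.3}$$

We set $\theta_n^0=0$ and $S_0=0$. For $\sigma\in\{0,+,-\}$, we introduce the distributional solutions of the free equation
$$u_\sigma(t,x)=\frac14\sum_{n\ge n_0}A_n^2\,e^{2i\theta_n^\sigma}e^{i\xi_nx-it\xi_n^2}.\tag{3.4}$$
Their behavior at a large frequency $\eta$ is governed by the functions of $(t,\eta)$
$$q_\sigma=\frac{t\eta-S_\sigma'(\eta)}{S'(\eta)},\qquad d_\sigma=2S'(\eta)(k_\sigma-q_\sigma),\qquad b_\sigma=-S'(\eta)\,\partial_\eta q_\sigma,$$
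where $k_\sigma$ is an integer nearest to $q_\sigma$. Note that $q_0=t/T(\eta)$ counts the classical periods in time $t$. For bounded $t$ and $\eta\to\infty$, (2.2) gives
$$b_\sigma=t\,\frac{\eta T'(\eta)}{T(\eta)}+o(1)=O(1),\qquad\partial_\eta b_0=O(\eta^{-1}).\tag{3.5}$$
Since $d_--d_0\in2S_-'+2S'\mathbb Z$, we also have
$$|d_--d_0|\ge2\min\{S_+'(\eta),S_-'(\eta)\}\to\infty.\tag{3.6}$$

For $g\in C_c^\infty(\mathbb R)$ and $b\in\mathbb R$, let
$$g_b(z)=\frac1{2\pi}\int e^{-izs+ibs^2}\hat g(-s)\,ds$$
be the free evolution of $g$. Then $g_0=g$, $\|g_b\|_2=\|g\|_2$, and $b\mapsto g_b$ is continuous with values in the Schwartz space. For $b\ne0$, $g_b$ is the convolution of $g$ with a smooth function of constant modulus $(4\pi|b|)^{-1/2}$.

**Proposition 3.3.** *Let $t,y\in\mathbb R$ and $g\in C_c^\infty(\mathbb R)$. Then*
$$E(t,x,y)=u_0(t,x-y)+u_0(t,y-x)+u_-(t,x+y)+u_+(t,-x-y)+R(x),\tag{3.7}$$
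*where $|\widehat{gR}(\eta)|\lesssim\langle\eta\rangle^{-1}\log(2+|\eta|)$. Moreover, the Fourier transform of $gE(t,\cdot,y)$ satisfies, as $\eta\to+\infty$,*
$$\widehat{gE}(\eta)=e^{i\gamma}g_{b_0}(y-d_0)+e^{i\gamma'}g_{b_-}(-y-d_-)+O(\ell(\eta)^{-3/5})\tag{3.8}$$
*with real $\gamma,\gamma'$ depending on $t,y,\eta$.*

Suppose now that Assumption II holds and that $t$ stays in a compact subset of $\mathbb R\setminus\{0\}$. Then $|b_\sigma|\approx1$ for large $\eta$ by (3.5) and Proposition 2.1, so $|\partial_\eta q_\sigma|\approx1/\ell(\eta)$. Let $\Lambda_\sigma(t)$ be the set of large $\eta$ with $q_\sigma(t,\eta)\in\mathbb Z$. For $\eta\approx N$ we obtain
$$|d_\sigma|\approx\operatorname{dist}(\eta,\Lambda_\sigma(t)),\qquad\text{and consecutive points of }\Lambda_\sigma(t)\text{ are at distance}\approx\ell(N).\tag{3.9}$$

Given $\chi\in C_c^\infty((1/2,2))$, we denote by $u_\sigma^N$ the sum (3.4) with the factor $\chi(\xi_n/N)$ inserted.

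**Proposition 3.4.** *Let Assumptions I and II hold and let $I\subset\mathbb R\setminus\{0\}$, $J\subset\mathbb R$ be compact intervals. Then, for $N\ge2$,*
$$\|u_\sigma^N\|_{L^\infty(I\times J)}\lesssim N\ell(N)^{-3/5},\qquad\sup_{t\in I}\|u_\sigma^N(t,\cdot)\|_{L^2(J)}\lesssim K(N)^{1/2},$$
$$\|u_\sigma^N\|_{L^4(I\times J)}\lesssim K(N)^{1/2}\log^2N.$$

### 3.2. Proof of Theorem 2.2

Suppose that $E(t,\cdot,y)$ is a measure $\mu$ on $J$, with singular part $\mu_s$. Choose $z\in J$ that is not an atom of $\mu$.

Since $T\to0$ and $t\ne0$, the continuous function $(2t\eta+y-z)/(2S'(\eta))$ tends to $\pm\infty$. It therefore takes integer values along a sequence $\eta_j\to\infty$, and $d_0(t,\eta_j)=y-z$ for large $j$. By (3.5), we may pass to a subsequence along which $b_0(t,\eta_j)\to b\in\mathbb R$. The second term in (3.8) tends to zero by (3.6), so
$$\lim_{j\to\infty}\Big|\int g(x)e^{-i\eta_jx}d\mu(x)\Big|=|g_b(z)|,\qquad g\in C_c^\infty(J).$$
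By the Riemann–Lebesgue lemma, the absolutely continuous part of $\mu$ does not contribute to the limit. Hence
$$|g_b(z)|\le\int|g|\,d|\mu_s|,\qquad g\in C_c^\infty(J).\tag{3.10}$$

If $b=0$, we shrink the support of $g$ to $z$ and get $|\mu_s|(\{z\})\ge1$, contrary to the choice of $z$. If $b\ne0$, we take for $g$ any non-negative $\chi\in C_c^\infty(J)$ multiplied by the conjugate phase of the free kernel centered at $z$. Then (3.10) becomes
$$(4\pi|b|)^{-1/2}\int\chi\,dx\le\int\chi\,d|\mu_s|.$$
This is impossible for a singular measure, and the first claim is proved.

For the second claim, suppose that $E$ is a finite measure on an open box $I\times J\times J'$ with $0\notin I$. Let
$$m(t,y)=\sup\big\{|(e^{-itH}g)(y)|:\ g\in C_c^\infty(J),\ |g|\le1\big\},$$
and let $m_\varepsilon$ be the analogous quantity for the mollification of $E$ in $(t,y)$ at scale $\varepsilon$. The integral of $m_\varepsilon$ over a compact rectangle in $I\times J'$ is bounded, for small $\varepsilon$, by the total variation of $E$. Continuity in $(t,y)$ gives $m\le\liminf_{\varepsilon\to0}m_\varepsilon$. By Fatou's lemma, $m$ is finite almost everywhere, which contradicts the first claim. $\square$

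### 3.3. Proof of Theorem 2.3

i) It suffices to prove that, for large $N$,
$$\int_N^{2N}|\widehat{gE}(\eta)|^2d\eta\approx K(N).\tag{3.11}$$
Indeed, the reflection $x\mapsto-x$ preserves the assumptions and gives the same for negative frequencies. The series $\sum_NN^{2s}K(N)$ converges exactly when the integral in the theorem does.

By (3.8), $|\widehat{gE}|^2\lesssim\langle d_0\rangle^{-4}+\langle d_-\rangle^{-4}+\ell(N)^{-6/5}$. The upper bound in (3.11) thus follows from (3.9).

For the lower bound, let $\eta_0\in\Lambda_0(t)$ and $b=b_0(t,\eta_0)$. For bounded $\tau$ and $\eta_0\to\infty$, (2.2) and (3.5) give
$$d_0(t,\eta_0+\tau)=2b\tau+o(1),\qquad b_0(t,\eta_0+\tau)=b+o(1).$$
Hence $|\widehat{gE}(\eta_0+\tau)|=|g_b(y-2b\tau)|+o(1)$ by (3.6) and (3.8). The number $b$ stays in a compact subset of $\mathbb R\setminus\{0\}$ and $\|g_b\|_2=\|g\|_2>0$. We can therefore fix $C$ such that
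$$\int_{-C}^C|\widehat{gE}(\eta_0+\tau)|^2d\tau\gtrsim1$$
for all large $\eta_0\in\Lambda_0(t)$. By (3.9), the interval $[N,2N]$ contains $\approx K(N)$ disjoint windows of this kind. This proves (3.11).

ii) Choose $\chi$ with $\sum_N\chi(\xi/N)=1$ for $\xi\ge1$, so that $u_\sigma=\sum_Nu_\sigma^N$. By Proposition 3.4 and (2.1),
$$\sum_NN^{4s}\|u_\sigma^N\|_{L^4(I\times J)}^4<\infty,\qquad s<s_*.$$
Thus, outside one null set of times, $\|u_\sigma^N(t,\cdot)\|_{L^4(J)}=O(N^{-s})$ for all $J$ and all $s<s_*$.

The Fourier transform of $g(x)u_\sigma^N(t,\pm x\pm y)$ is $O((N+|\eta|)^{-M})$ for every $M$ outside the region $N/4\le|\eta|\le4N$. Moreover, $gR\in W^{1/4,2}\subset L^4$ and $s_*<0$. It follows from (3.7) that $gE\in B^s_{4,\infty}$ for $s<s_*$. As $gE$ has compact support, the same holds for all $p\in[1,4]$.

Suppose that $gE\in B^s_{p,\infty}$ with some $s>s_*$. Then $gE\in B^s_{1,\infty}$, again by compactness of the support. Applying $\|\cdot\|_2^3\le\|\cdot\|_1\|\cdot\|_4^2$ to the Littlewood–Paley pieces, we get $gE\in W^{s',2}$ with some $s'>s_*$. This contradicts (3.11) and (2.1). $\square$

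### 3.4. Proof of Theorem 2.4

We treat both statements together. Let $\Delta_hw$ denote $w(t,x+h)-w(t,x)$ in case i) and $w(t+h^2,x)-w(t,x)$ in case ii). We work on compact rectangles $I\times J\subset\{t\ne0\}$ and set
$$\alpha=\frac12+\frac1\beta\in\Big(\frac12,1\Big),\qquad\varkappa(h)=\Big(\frac h{\ell(1/h)}\Big)^{1/2}=hK(1/h)^{1/2}.$$

*Reduction to free waves.* The eigenvalue equation and (3.2) give
$$\int f\psi_n\,dx=\xi_n^{-2}\Big(\int\psi_n'\,df+\int fQ\psi_n\,dx\Big)=c_n+O(A_n\xi_n^{-2}),$$
where $c_n=-A_n\xi_n^{-1}\int\sin(\xi_ny-\theta_n^+)\,df(y)$. By (3.3),
$$\sum_{N\le\xi_n\le2N}|c_n|^2\lesssim N^{-1}.\tag{3.12}$$
Put
$$\Psi_0(t,x)=\sum_{n\ge n_0}c_nA_ne^{-it\xi_n^2}\cos(\xi_nx-\theta_n^+).$$
Up to finitely many $C^1$ terms, $\Psi-\Psi_0=\sum_ne^{-it\xi_n^2}e_n(x)$ with $|e_n|+\xi_n^{-1}|e_n'|\lesssim A_n^2\xi_n^{-2}$. Hence $\Psi-\Psi_0$ is continuous and, by (3.3) and (2.3),
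$$|\Delta_h(\Psi-\Psi_0)|\lesssim\sum_{j\ge1}j^{-2}\min\{1,hj\}\lesssim h\log(1/h)=o(\varkappa(h)).\tag{3.13}$$

*Upper bounds.* Use the dyadic partition from Section 3.3 to write $\Psi_0=\sum_N\Psi^N$. Each of $\Psi^N$, $N^{-1}\partial_x\Psi^N$ and $N^{-2}\partial_t\Psi^N$ is a linear combination of four terms
$$N^{-1}\int u_\sigma^N(t,\pm x\pm y)\,df(y),$$
with cutoffs independent of $N$. Proposition 3.4 gives $|\Psi^N|\lesssim\ell(N)^{-3/5}$. This is summable because $\beta<\infty$, so $\Psi$ is continuous. The $L^2$ estimate of that proposition, (2.3) and (3.13) give
$$\sup_{t\in I}\|\Delta_h\Psi(t,\cdot)\|_{L^2(J)}\lesssim\varkappa(h)+\sum_N\frac{\min\{1,hN\}}{(N\ell(N))^{1/2}}\lesssim\varkappa(h).\tag{3.14}$$

The $L^4(I\times J)$ norms of the three functions above are $O(N^{-\alpha+\varepsilon})$ for every $\varepsilon>0$. As in Section 3.3, the same then holds for their $L^4$ norms on almost every line $t=\mathrm{const}$ and almost every line $x=\mathrm{const}$. We sum over $N$ and use $|\Delta_hF(\Psi)|\lesssim|\Delta_h\Psi|$. Locally on almost every line in the direction of the difference, we obtain
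$$\|\Delta_hF(\Psi)\|_{L^4}=O(h^{\alpha-\varepsilon})\qquad\text{for every }\varepsilon>0.\tag{3.15}$$

*The size of the increments.* Let $\omega_n=|e^{ih\xi_n}-1|$ in case i) and $\omega_n=|e^{ih^2\xi_n^2}-1|$ in case ii). We claim that
$$\Sigma_h^2:=\sum_n|c_n|^2A_n^2\omega_n^2\approx\varkappa(h)^2.\tag{3.16}$$
The upper bound follows from (3.12), (3.1) and (2.3).

For the lower bound, let $B$ be a large constant and $M=1/(Bh)$. Split $f=f_1+f_2+f_3$ spectrally at the energies $(M/B)^2$ and $(BM)^2$. By (3.12), and since the form norm controls the $W^{1,2}$ norm, $\|f_1'\|_2^2\lesssim M/B$ and $\|f_3\|_2^2\lesssim1/(BM)$ for small $h$. As $f$ has a jump,
$$M^{-1/2}\lesssim\|f(\cdot+1/M)-f\|_2\lesssim(BM)^{-1/2}+\|f_2\|_2,$$
with constants independent of $B$. Fixing $B$ large enough, we get $\|f_2\|_2^2\gtrsim h$. Hence the sum of $|c_n|^2$ over $B^{-2}\le h\xi_n\le1$ is $\gtrsim h$. In this range $\omega_n\approx1$ and $A_n^2\approx1/\ell(1/h)$, which proves (3.16).

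*Equidistribution of the increments.* We can write
$$Y_h:=\frac{\Delta_h\Psi_0}{\Sigma_h}=\sum_nz_{n,h}\,e^{-it\xi_n^2}\cos(\xi_nx+\vartheta_{n,h}),\qquad\sum_n|z_{n,h}|^2=1,$$
where $\vartheta_{n,h}$ is real and $z_{n,h}=O(h/\varkappa(h))\to0$ for each fixed $n$. By the last relation in (3.3), the numbers
$$\varrho_n=\sum_{m\ne n}\langle\xi_n^2-\xi_m^2\rangle^{-2}+\sum_m\langle\xi_n^2+\xi_m^2\rangle^{-2}$$
are finite and tend to zero.

Integrate $|Y_h|^2$ or $Y_h^2$ in $t$ against a smooth compactly supported function. The off-diagonal terms of the first, and all terms of the second, contribute $O(\sum_n|z_{n,h}|^2\varrho_n)=o(1)$, uniformly in $x$. In the diagonal terms, $\cos^2$ averages to $1/2$ upon integration in $x$. Therefore
$$\sup_{x\in J}\int_I|Y_h|^2dt\lesssim1,\qquad\iint w|Y_h|^2\to\frac12\iint w,\qquad\iint wY_h^2\to0\tag{3.17}$$
for smooth $w$ with compact support in $\{t\ne0\}$. By the first bound, the limits extend to continuous $w$ with such support.

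Let $a=(\nabla F)(\Psi)$, regarded as a continuous complex-valued function. Locally uniformly,
$$\Delta_hF(\Psi)=\operatorname{Re}(\bar a\,\Delta_h\Psi)+o(|\Delta_h\Psi|).$$
Since $2(\operatorname{Re}\bar aY)^2=|a|^2|Y|^2+\operatorname{Re}(\bar a^2Y^2)$, (3.13) and (3.17) imply that, on every rectangle,
$$\Sigma_h^{-2}\iint_{I\times J}|\Delta_hF(\Psi)|^2\longrightarrow\frac14\iint_{I\times J}|a|^2.\tag{3.18}$$

*Conclusion.* By (2.1), there is a sequence $h_k\to0$ with $\log\varkappa(h_k)/\log h_k\to\alpha$. In case i), fix $J$ and let
$$G_k(t)=\Sigma_{h_k}^{-2}\int_J|\Delta_{h_k}F(\Psi)|^2dx.$$
These functions are uniformly bounded on $I$ by (3.14) and (3.16). By (3.18), they converge weak-$*$ in $L^\infty(I)$ to $\frac14\int_J|a|^2dx$. We integrate over the set where $G_k(t)\to0$ and use dominated convergence. It follows that, for almost every $t$, either $\limsup_kG_k(t)>0$ or $a(t,\cdot)$ vanishes on $J$.

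For $F=\operatorname{Re}$ we have $a=1$. Hence $\Psi(t,\cdot)$ is non-constant on $J$ for almost every $t$. For general $F$, this excludes the second alternative, because the critical points of $F$ are isolated.

Letting $J$ range over intervals with rational endpoints, we conclude that, for almost every $t$,
$$\|\Delta_hF(\Psi)(t,\cdot)\|_{L^2(J)}\ne O(h^{\alpha+\varepsilon})$$
for all $J$ and all $\varepsilon>0$. Together with (3.15) and Lemma 3.1, this proves i).

In case ii), we interchange $t$ and $x$ in this argument and use the first bound in (3.17), with (3.13), in place of (3.14). The step is now $h^2$, so Lemma 3.1 applies with the exponent $\alpha/2>1/4$ and gives the dimension $2-\alpha/2$. $\square$

## 4. Eigenfunctions and spectral sums at high energy

Here we prove Propositions 3.2–3.4. Assumption II enters only in the last of them.

We need the following case of [11, Theorem 3.3]. Fix a sign and write $V=V_\pm$, $W=Q_\pm-V_\pm$, $\nu=\nu_\pm$, $X=X_\pm(\xi)$ and $Z=\xi X^{-\nu}$. The even extensions of $V$ and $W$ satisfy the hypotheses of that theorem, by Assumption I and because $W$ is integrable with compact support. Set
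$$\zeta(x)=\int_x^X(\xi^2-V)^{1/2},\qquad C(\xi)=\frac1\xi+\int_X^\infty\Big(\frac{|V''|}{V^{3/2}}+\frac{V'^2}{V^{5/2}}\Big)+\int_{\operatorname{supp}W}\frac{|W|}{(\xi^2-V)^{1/2}}.$$
Then, for large $\xi$, the equation $-y''+Q_\pm y=\xi^2y$ has a real solution $y\in L^2(0,\infty)$ such that
$$y(x)=\frac\pi{\sqrt3}\Big|\frac\zeta{\zeta'}\Big|^{1/2}\big(J_{1/3}(\zeta)+J_{-1/3}(\zeta)\big)+O\big(C(\xi)\xi^{-1/2}\big),\qquad0\le x\le1,\tag{4.1}$$
$$\int_0^\infty y^2=\Big(\int_0^X\frac{\pi\,dx}{(\xi^2-V)^{1/2}}\Big)\Big(1+O\Big(C(\xi)+\frac1X+\frac{\log Z}{X^{1+\nu}Z^{1/3}}\Big)\Big).\tag{4.2}$$

*Proof of Proposition 3.2.* Since $\nu\le0$, the first integrand in $C(\xi)$ is $O(V'V^{-3/2})$. Thus $C(\xi)\lesssim1/\xi$. For large $\xi$ we have $X\le\xi\le Z$, and hence
$$X^{-\nu}Z^{-1/3}\log Z\lesssim X^{-\nu}Z^{-3/10}=X^{-7\nu/10}\xi^{-3/10}\le X^{2/5}.$$
Let $y_\pm=(\xi/2\pi)^{1/2}y$. On $[0,1]$ we have $\zeta=S_\pm(\xi)-\xi x+O(1/\xi)\gtrsim\xi$. The large-argument asymptotics of Bessel functions turn (4.1) and (4.2) into
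$$y_\pm(x)=\cos\Big(\xi x-S_\pm(\xi)+\frac\pi4\Big)+O(\xi^{-1}),\qquad\int_0^\infty y_\pm^2=\frac12S_\pm'(\xi)+O(X_\pm^{2/5}).\tag{4.3}$$

Next, the solution of $-v''+Qv=\xi^2v$ with $v(0)=\cos\theta$ and $v'(0)=\xi\sin\theta$ satisfies
$$v(x)=\cos(\xi x-\theta)+r(x),\qquad r(x)=\frac1\xi\operatorname{Im}\Big(e^{i\xi x}\int_0^xe^{-i\xi z}Q(z)v(z)\,dz\Big).\tag{4.4}$$
By Gronwall's inequality, $v$ is locally bounded uniformly in $\xi\ge1$ and $\theta$. The integral in (4.4) is therefore a function of $x$ of uniformly bounded variation on bounded intervals. This gives the three estimates (3.2) for $r$, the last by one integration by parts. The same applies with $Q(-x)$ in place of $Q(x)$.

Write $y_\pm(0)+i\xi^{-1}y_\pm'(0)=\rho_\pm e^{i\theta_\pm}$ with $\rho_\pm>0$. We compare (4.3) with (4.4) at $x=0$ and $x=\pi/(2\xi)$. For a suitable branch of the argument, this gives
$$\rho_\pm=1+O(\xi^{-1}),\qquad\theta_\pm=S_\pm(\xi)-\frac\pi4+O(\xi^{-1}).\tag{4.5}$$
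The Weyl function $m_\pm(\xi^2)=y_\pm'(0)/y_\pm(0)=\xi\tan\theta_\pm$ is meromorphic in the energy and satisfies the standard identity $m_\pm'=y_\pm(0)^{-2}\int_0^\infty y_\pm^2$. Thus $\theta_\pm$ is smooth modulo $\pi$, and so smooth by (4.5). For large $\xi$,
$$\theta_\pm'=\frac2{\rho_\pm^2}\int_0^\infty y_\pm^2-\frac{\sin\theta_\pm\cos\theta_\pm}\xi>0.$$

The number $\xi^2$ is an eigenvalue exactly when the Cauchy data of $y_+(x)$ and $y_-(-x)$ at $0$ are proportional, that is, when $\theta_++\theta_-\in\pi\mathbb Z$. For each large $n$, the equation $\theta_++\theta_-=\pi n$ has exactly one large solution $\xi_n$. We put $\theta_n^\pm=\theta_\pm(\xi_n)$. The corresponding eigenfunction is the solution (4.4) with $\theta=\theta_n^+$. By (4.3) and (4.5), its squared norm is
$$A_n^{-2}=\sum_\pm\rho_\pm^{-2}\int_0^\infty y_\pm^2=\frac12S'(\xi_n)+O(\ell(\xi_n)^{2/5}).$$
Since $S'\approx\ell$, (3.1) follows. $\square$

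The remaining two propositions rest on an evaluation of the localized sums
$$\mathcal U_\sigma(t,\eta;\phi)=\frac14\sum_{n\ge n_0}A_n^2\,e^{2i\theta_n^\sigma-it\xi_n^2}\phi(\xi_n-\eta),$$
where $\phi$ is a Schwartz function. We put $\|\phi\|_*=\max_{0\le j\le2}\sup_s\langle s\rangle^6|\phi^{(j)}(s)|$.

**Lemma 4.1.** *There is a real function $\gamma_\sigma(t,\eta)$ such that, uniformly for bounded $t$ and large $\eta$,*
$$\mathcal U_\sigma(t,\eta;\phi)=\frac{e^{i\gamma_\sigma}}{2\pi}\int e^{i(d_\sigma s+b_\sigma s^2)}\phi(s)\,ds+O\big(\ell(\eta)^{-3/5}\|\phi\|_*\big).$$
*In particular, $|\mathcal U_\sigma(t,\eta;\phi)|\lesssim(\langle d_\sigma\rangle^{-2}+\ell(\eta)^{-3/5})\|\phi\|_*$.*

*Proof.* Functions written without an argument are evaluated at $\eta$. Let $\Phi(\xi)=2S_\sigma(\xi)-t\xi^2$. Then
$$\Phi'=-2S'q_\sigma=O(\eta),\qquad2b_\sigma=\Phi''-\Phi'S''/S'.$$
By (3.1), the phase of the $n$-th term equals $\Phi(\xi_n)+O(1/\xi_n)$ up to an additive constant. We compare $s_n=\xi_n-\eta$ with the arithmetic progression
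$$\tau_n=\frac{\pi(n+1/2)-S(\eta)}{S'(\eta)},\qquad n\in\mathbb Z.$$

If $|\tau_n|>\eta^{1/2}$, then $|s_n|\gtrsim\eta^{1/2}$ by (3.3) and (2.2). These terms contribute $O(\eta^{-2}\|\phi\|_*)$ in total.

If $|\tau_n|\le\eta^{1/2}$, then $n\ge n_0$ and $|s_n|\lesssim\eta^{1/2}$. Taylor's formula for $S$, with (3.3) and (2.2), gives
$$\tau_n=s_n+\frac{S''}{2S'}s_n^2+O\Big(\frac{|s_n|^3}{\eta^2}+\frac1{\eta\ell}\Big).\tag{4.6}$$
In particular, $s_n=\tau_n+O(\langle\tau_n\rangle^2/\eta)$. We use (4.6) to eliminate the linear term in
$$\Phi(\xi_n)=\Phi+\Phi's_n+\tfrac12\Phi''s_n^2+O(|s_n|^3/\eta).$$
Since $\ell\le\eta$, the result is
$$\Phi(\xi_n)=\Phi+\Phi'\tau_n+b_\sigma\tau_n^2+O(\langle\tau_n\rangle^3/\ell).$$
Furthermore,
$$A_n^2=\frac2{S'}\big(1+O(\langle\tau_n\rangle\ell^{-3/5})\big),\qquad\phi(s_n)=\phi(\tau_n)+O\big(\eta^{-1}\langle\tau_n\rangle^{-4}\|\phi\|_*\big).$$
These replacements change the $n$-th term by $O(\ell^{-8/5}\langle\tau_n\rangle^{-3}\|\phi\|_*)$, and $\sum_n\langle\tau_n\rangle^{-3}\lesssim\ell$. Restoring the negligible tails, we find, with $G(s)=e^{ib_\sigma s^2}\phi(s)$ and a real $\gamma$ independent of $\phi$,
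$$\mathcal U_\sigma=\frac{e^{i\gamma}}{2S'}\sum_{n\in\mathbb Z}e^{i\Phi'\tau_n}G(\tau_n)+O(\ell^{-3/5}\|\phi\|_*).$$

The progression has step $\pi/S'$. By the Poisson formula, the main term equals
$$\frac{e^{i\gamma}}{2\pi}\sum_{k\in\mathbb Z}e^{-2ikS'\tau_0}\int e^{2iS'(k-q_\sigma)s}G(s)\,ds.$$
As $b_\sigma$ is bounded, $|\hat G(\omega)|\lesssim\langle\omega\rangle^{-2}\|\phi\|_*$. Hence the terms with $k\ne k_\sigma$ sum to $O(\ell^{-2}\|\phi\|_*)$, and both claims follow. $\square$

*Proof of Proposition 3.3.* We insert Proposition 3.2 in (1.2) and expand the product of cosines. Since $e^{-2i\theta_n^+}=e^{2i\theta_n^-}$, this gives (3.7). The remainder $R$ consists of finitely many $C^1$ functions and the series
$$\sum_ne^{-it\xi_n^2}\Big(A_n\psi_n(y)\,r_n(x)+A_n^2\,r_n(y)\cos(\xi_nx-\theta_n^+)\Big).$$
By (3.2) and (3.3),
$$|\widehat{gR}(\eta)|\lesssim\langle\eta\rangle^{-1}+\sum_{j\ge1}j^{-1}\langle j-|\eta|\rangle^{-1}\lesssim\langle\eta\rangle^{-1}\log(2+|\eta|).$$

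The second and fourth terms in (3.7) contain only negative frequencies. They contribute $O(1/\eta)$ to $\widehat{gE}(\eta)$ as $\eta\to+\infty$. For the other two terms, we use the identity
$$\int g(x)e^{-i\eta x}u_\sigma(t,x+a)\,dx=e^{i\eta a}\,\mathcal U_\sigma\big(t,\eta;\ s\mapsto e^{ias}\hat g(-s)\big).$$
Lemma 4.1 with $(\sigma,a)=(0,-y)$ and $(\sigma,a)=(-,y)$ yields (3.8). $\square$

The $L^4$ bound in the next proof is a weighted form of Zygmund's counting argument [17], carried out on time intervals of length $1/N$.

*Proof of Proposition 3.4.* We may assume that $N$ is large, and we write $\ell=\ell(N)$, $K=K(N)$. Choose $\phi\in C_c^\infty((-1,1))$ with $\sum_{j\in\mathbb Z}\phi(\cdot-j)=1$. Inserting $\phi(\xi_n-j)$ in the sum gives $u_\sigma^N=\sum_jv_j$, where $j$ runs over the integers in $[N/4,4N]$. For fixed $t_0\in I$,
$$v_j(t,x)=e^{ijx-i(t-t_0)j^2}\,\mathcal U_\sigma(t_0,j;\phi_j),\qquad\phi_j(s)=\phi(s)\,\chi\Big(\frac{j+s}N\Big)e^{isx-i(t-t_0)(2js+s^2)}.$$
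By Lemma 4.1 and (3.9), we have on all of $\mathbb R^2$
$$|v_j(t,x)|\lesssim a_j\,(1+|x|+N|t-t_0|)^2,\qquad a_j=\langle\operatorname{dist}(j,\Lambda_\sigma(t_0))\rangle^{-2}+\ell^{-3/5}.\tag{4.7}$$
Moreover, (3.9) gives $\sum_ja_j\lesssim N\ell^{-3/5}$ and $\sum_ja_j^2\lesssim K$. The first of these proves the $L^\infty$ bound.

Let $\omega\ge0$ be a Schwartz function with compactly supported Fourier transform and $\omega\ge1$ on $J\cup[-1,1]$. At $t=t_0$, the integral $\int\omega v_j\bar v_{j'}dx$ is $O(a_ja_{j'})$, and it vanishes unless $|j-j'|\lesssim1$. This proves the $L^2$ bound.

Now let $\Omega(t,x)=\omega(N(t-t_0))\,\omega(x)$. By (4.7), the integral $\iint\Omega\,v_{j_1}\bar v_{j_2}v_{j_3}\bar v_{j_4}$ is $O(N^{-1}a_{j_1}a_{j_2}a_{j_3}a_{j_4})$. It vanishes unless
$$|j_1-j_2+j_3-j_4|\lesssim1,\qquad|j_1^2-j_2^2+j_3^2-j_4^2|\lesssim N.\tag{4.8}$$
Since $j_1^2-j_2^2+j_3^2-(j_1-j_2+j_3)^2=-2(j_1-j_2)(j_3-j_2)$, conditions (4.8) imply
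$$\langle j_1-j_2\rangle\langle j_3-j_2\rangle\lesssim N.$$
In particular, there are $O(N^2\log N)$ such quadruples.

For dyadic $D$ with $1\le D\lesssim\ell$, let $\Gamma_D$ be the set of $j$ with $D\le\langle\operatorname{dist}(j,\Lambda_\sigma(t_0))\rangle<2D$. By (3.9), an interval of length $L$ contains $O(D(1+L/\ell))$ points of $\Gamma_D$. We count the quadruples (4.8) in $\Gamma_D^4$. There are $O(DK)$ choices of $j_2$. For each dyadic $L\lesssim N$, the number of pairs $(j_1,j_3)$ with $\langle j_1-j_2\rangle\approx L$ is
$$\lesssim D^2\Big(1+\frac L\ell\Big)\Big(1+\frac N{L\ell}\Big)\lesssim D^2K,$$
and then there are $O(1)$ choices of $j_4$. Hence the number of quadruples is $O(\min\{D^3K^2,N^2\}\log N)$.

On $\Gamma_D$ we have $a_j^4\lesssim D^{-8}+\ell^{-2}$. Therefore
$$\iint\Omega\,\Big|\sum_{j\in\Gamma_D}v_j\Big|^4\lesssim\frac{\log N}N\big(D^{-5}K^2+\ell^{-2}N^2\big)\lesssim\frac{K^2\log N}N.$$
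The triangle inequality over the $O(\log N)$ values of $D$ gives $\iint\Omega|u_\sigma^N|^4\lesssim N^{-1}K^2\log^5N$, uniformly in $t_0\in I$. Covering $I$ by $O(N)$ intervals of length $1/N$ completes the proof. $\square$

## 5. Comparison with existing results

### 5.1. Regularity of fundamental solutions

The closest earlier result is that of Yajima [14]. For potentials of growth $|x|^\beta$, $\beta>2$, he proved that $E$ is nowhere $C^1$ on $\mathbb R^3$. He also showed that $E$ does not belong to the local $L^1$-based Bessel space of order $1/\beta$, see the account in [9]. These statements exclude a positive amount of smoothness in all three variables together. Theorem 2.2 excludes local integrability, holds for each fixed $t\ne0$ and $y$, and requires no growth rate beyond (1.1).

That growth condition cannot be relaxed to quadratic growth. For the harmonic oscillator, Mehler's formula shows that the kernel is smooth outside a discrete set of times, and this persists under suitable bounded perturbations [16]. Yajima's non-smoothness argument was extended to radial potentials in [10]. We do not address higher dimensions here.

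The local smoothing estimate of Yajima and Zhang [15] gives a gain of $1/\beta$ derivatives after integration in time. For the Dirac mass, this corresponds to regularity $s<1/\beta-1/2$ at almost every time. Theorem 2.3 shows that this regularity holds at every $t\ne0$, and that it cannot be improved at any time or on any interval.

### 5.2. The box and the circle

A particle in a box corresponds formally to $\beta=\infty$. There the Besov regularity of the kernel depends on the continued fraction of the time [9]. At rational times, the kernel is a finite sum of Dirac masses, and hence a measure. Theorem 2.2 shows that no such revival occurs for the potentials considered here, even for $\cosh x$.

Berry [2] predicted that a constant initial state in a one-dimensional box produces graphs of dimension $3/2$ in space and $7/4$ in time. Rigorous results on the circle begin with Rodnianski [12]. The probability density is treated in [5] and [1], and periodic potentials in [4]. The values in Theorem 2.4 tend to Berry's as $\beta\to\infty$. They also satisfy the relation $D_t=1+D_x/2$ between the temporal and spatial dimensions, found in [13] for specially constructed lacunary superpositions of eigenfunctions. In Theorem 2.4, a single jump of the initial state suffices.
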